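\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\theoremstyle{definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{notat}[subsubsection]{Notation}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{warn}[subsubsection]{Warning}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
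\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hook}{\hookrightarrow}
\DeclareMathOperator{\Map}{Maps}
\DeclareMathOperator{\Spec}{Spec}

\title[A short proof of the localization theorem]
{A short proof of the localization theorem in~spectral~algebraic~geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Khan's extension of the Morel--Voevodsky localization theorem to spectral algebraic spaces.
It rests on one factorization: in \'etale coordinates, the restriction map $X \to i_*(X_Z)$ is a map representable by \'etale neighbourhoods, followed by a principal fibration whose fibre is a module over the structure sheaf.
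\end{abstract}

\maketitle

\parskip 0.2cm

\section{Introduction}

Let $S$ be a spectral algebraic space, and let $\bH(S)$ be the $\infty$-category of motivic spaces over $S$, that is, of $\A^1$-invariant Nisnevich sheaves of spaces on smooth spectral algebraic spaces over $S$.
The subject of this note is the following theorem of A.~Khan \cite[Thm.~3.2.2]{Khan}, which for classical noetherian schemes goes back to Morel and Voevodsky \cite[Thm.~3.2.21]{MV}.

\begin{thm}[Khan]\label{thm:intro}
Let $i : Z \hook S$ be a closed immersion of quasi-compact quasi-separated spectral algebraic spaces whose open complement $j : U \hook S$ is quasi-compact.
For every $\sF \in \bH(S)$, the square
\[
\begin{tikzcd}
j_\sharp j^*(\sF) \ar{r}\ar{d} & \sF \ar{d}\\
j_\sharp(\pt_U) \ar{r} & i_*i^*(\sF)
\end{tikzcd}
\]
is cocartesian in $\bH(S)$.
\end{thm}

Our aim is to give a short proof of this statement, with no further hypotheses.
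Write $\bH_Z(S) \subseteq \bH(S)$ for the full subcategory of objects that become contractible over $U$.
On presheaves, the functor $i_*$ has a right adjoint $i^!$ for formal reasons.
Theorem~\ref{thm:intro} follows in a few lines from the next statement (see Theorem~\ref{thm:key}), which can be checked directly on presheaves.

\begin{thmX}\label{thm:A}
For every $\sE \in \bH_Z(S)$, the presheaf $i^!(\sE)$ is a motivic space over $Z$, and the counit $i_*i^!(\sE) \to \sE$ is invertible.
\end{thmX}

We also recover Khan's analogue of Kashiwara's lemma \cite[Thm.~3.2.4]{Khan}, now with an explicit inverse, and hence derived nilpotent invariance (see Theorem~\ref{thm:kashiwara} and Corollary~\ref{cor:nil}).

\begin{thmX}\label{thm:B}
The functors $i_*$ and $i^!$ are mutually inverse equivalences between $\bH(Z)$ and $\bH_Z(S)$.
\end{thmX}

\subsection{Outline}

Section~\ref{sec:motspc} recalls the definitions and lists the standard facts that we use.
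Section~\ref{sec:results} deduces everything from Theorem~\ref{thm:A}, which is proved in Section~\ref{sec:proof}.
The main point is that objects of $\bH_Z(S)$ do not distinguish a smooth space $X$ over $S$ from the presheaf $i_*\h_Z(X_Z)$, where $X_Z = X \times_S Z$ and $\h$ is the Yoneda embedding.
Given an \'etale morphism $X \to \A^n_S$, we factor the restriction map as
\[
\h_S(X) \xrightarrow{\ \alpha\ }
\h_S(\A^n_S) \times_{i_*\h_Z(\A^n_Z)} i_*\h_Z(X_Z)
\xrightarrow{\ \beta\ } i_*\h_Z(X_Z)
\]
and compute the base change of each factor to a smooth space $T$.
\begin{itemize}
\item The base change of $\alpha$ is \emph{representable}, by an \'etale morphism $W \to T$ that is invertible over $Z$.
A single Nisnevich square disposes of it.
\item For $T$ affine, the base change of $\beta$ is the product of $T$ with the space of $n$-tuples of functions vanishing on $Z$.
Scalar multiplication contracts this space.
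\end{itemize}

The earlier proofs known to us follow the plan of \cite{MV}.
They fix a partial section $t : Z \to X$ and study a presheaf $\h_S(X,t)$ of its extensions: they extend $t$ locally to a section, linearize $X$ along that section, and show that $\h_S(X,t)$ is invariant under \'etale maps after sheafification.
In \cite[Sect.~4]{Khan} this uses the structure of quasi-smooth immersions and a truncatedness and connectivity argument.
The shortest account we know, that of Hoyois for classical schemes \cite[Sect.~1]{Hoyois}, uses henselian stalks, Hensel's lemma for smooth morphisms and presheaves on all $S$-schemes, and quotes \cite[Prop.~2.11]{BH} for the compatibility of $i_*$ with motivic equivalences.
Magen \cite{Magen} has recently axiomatized the plan, and has drawn attention to the care needed in passing between smooth and arbitrary $S$-schemes.

In the proof below no section of $X$ is constructed, nothing is linearized, no stalk or sheafification is computed, and the base $S$ never changes.
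Because we test against $\bH_Z(S)$, we also need neither a generation theorem for $\bH(S)$ nor the commutation of $i_*$ with contractible colimits; the latter becomes a corollary.

Several ingredients are inherited.
The scaling homotopy, and the idea of checking a map after base change to representables, come from \cite{MV}.
Our computation of $\alpha$ is a representable form of the \'etale invariance lemmas \cite[Lem.~4.2.6]{Khan} and \cite[Lem.~2]{Hoyois}; it shrinks an \'etale morphism around a section, as one does when extracting Nisnevich squares from coverings \cite[Sect.~3.1]{MV}.
Coverings are lifted along $i$ as in \cite[Sect.~3.1]{Khan}.
What we believe to be new is the use of the factorization above, together with the deduction through $i^!$.

\subsection{Notation and conventions}

We work with $\infty$-categories \cite{HTT} and follow the conventions of \cite{Khan}.
All spectral algebraic spaces \cite{SAG} are quasi-compact and quasi-separated, and $|X|$ is the topological space underlying $X$.
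A morphism is \emph{smooth} if it is of finite presentation and its cotangent complex is locally free of finite rank; the \'etale morphisms are the smooth ones with vanishing cotangent complex.
We write $\Sm_{/S}$ for the $\infty$-category of smooth spaces over $S$.
The affine space $\A^n_S$ is the product of $S$ with the spectrum of the free $\sE_\infty$-ring on $n$ generators of degree zero.

The morphisms $i$ and $j$ of Theorem~\ref{thm:intro} are fixed throughout, and subscripts $Z$ and $U$ denote base change.
For $X \in \Sm_{/S}$, the space $|X|$ is thus the union of the closed subset $|X_Z|$ and its open complement $|X_U|$, both quasi-compact.

\section{Motivic spaces}\label{sec:motspc}

\subsection{Nisnevich coverings}

\begin{defn}
A finite family of \'etale morphisms $T_a \to T$ is a \emph{Nisnevich covering} if there is a chain of quasi-compact open subsets $\varnothing = O_0 \subseteq \cdots \subseteq O_r = |T|$ such that each reduced locally closed subspace $O_k \smallsetminus O_{k-1}$ lifts to some $T_a$ \cite[Sect.~3.7.1]{SAG}.
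These coverings define the Nisnevich topology on $\Sm_{/S}$.
A \emph{Nisnevich square} is the cartesian square formed from an open immersion $O \hook T$ and an \'etale morphism $W \to T$ that is invertible over a closed subspace complementary to $O$.
\end{defn}

The geometric input consists of the following standard facts.
\begin{itemize}
\item[(G1)] A section of an \'etale morphism is an open immersion.
If $W \hook V$ is an open immersion, the space of factorizations of $v : T \to V$ through $W$ is contractible when $v(|T|) \subseteq |W|$, and empty otherwise.
\item[(G2)] For a connective $\sE_\infty$-ring $A$, the functor $\pi_0$ is an equivalence from \'etale $A$-algebras to \'etale $\pi_0(A)$-algebras \cite[Thm.~7.5.0.6]{HA}.
For an ideal $I$ of an ordinary ring $R$, every \'etale $R/I$-algebra is the reduction of an \'etale $R$-algebra \cite[Tag~04D1]{Stacks}.
\item[(G3)] Every spectral algebraic space has a Nisnevich covering by affines \cite[Ex.~3.7.1.5]{SAG}.
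If it is smooth over $S$, each of these affines can be chosen to admit an \'etale $S$-morphism to some $\A^n_S$ \cite[Prop.~11.2.2.1]{SAG}.
\item[(G4)] A presheaf is a Nisnevich sheaf if and only if it sends the empty space to a point and Nisnevich squares to cartesian squares \cite[Thm.~3.7.5.1]{SAG}.
In particular, our sheaves are the same as those of \cite{Khan}.
\end{itemize}

\begin{lem}\label{lem:lift}
Let $T \in \Sm_{/S}$ be affine.

\noindent{\em(i)}
Every affine $V$ \'etale over $T_Z$ is the base change of an affine $\widetilde V$ \'etale over $T$.

\noindent{\em(ii)}
If $\{V_a \to T_Z\}$ is a Nisnevich covering by affines, then the $\widetilde V_a$ together with $T_U$ form a Nisnevich covering of $T$.
\end{lem}

\begin{proof}
Write $T = \Spec(A)$, $T_Z = \Spec(A')$ and $V = \Spec(B')$, so that $\pi_0(A) \to \pi_0(A')$ is surjective.
By (G2) there is an \'etale $A$-algebra $B$ with $\pi_0(B \otimes_A A') \simeq \pi_0(B')$ over $\pi_0(A')$, and then $B \otimes_A A' \simeq B'$, again by (G2).
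For (ii), let $(O_k)$ be a chain of opens in $|T_Z|$ as in the definition, and use the chain $\varnothing \subseteq |T_U| \subseteq |T_U| \cup O_1 \subseteq \cdots \subseteq |T_U| \cup O_r$.
\end{proof}

\subsection{Motivic spaces and functoriality}

\begin{defn}
Let $\Spc(S)$ be the $\infty$-category of presheaves of spaces on $\Sm_{/S}$, with Yoneda embedding $\h_S$.
A \emph{motivic space} is a Nisnevich sheaf $\sF \in \Spc(S)$ such that $\sF(T) \to \sF(\A^1_T)$ is invertible for all $T \in \Sm_{/S}$.
Motivic spaces span an accessible localization $\bH(S) \subseteq \Spc(S)$.
\end{defn}

\begin{constr}
Define $i_* : \Spc(Z) \to \Spc(S)$ by $i_*(\sG)(T) = \sG(T_Z)$.
This functor preserves limits and colimits.
It also preserves Nisnevich sheaves and motivic spaces, and $i^* : \bH(S) \to \bH(Z)$ denotes the left adjoint of $i_* : \bH(Z) \to \bH(S)$.

The functor $j^* : \bH(S) \to \bH(U)$ is restriction to the full subcategory $\Sm_{/U} \subseteq \Sm_{/S}$.
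It has a right adjoint $j_*$, defined like $i_*$, and a left adjoint $j_\sharp$.
The unit $\id \to j^*j_\sharp$ is invertible: both sides preserve colimits, and they agree on motivic localizations of representables since $T_U = T$ for $T \in \Sm_{/U}$.
\end{constr}

\begin{defn}
Let $\bH_Z(S) \subseteq \bH(S)$ be the full subcategory of those $\sE$ with $j^*(\sE) \simeq \pt_U$.
Equivalently, $\sE(T)$ is contractible whenever $T_Z$ is empty.
\end{defn}

Since sheaves send the empty space to a point, $i_*$ carries $\bH(Z)$ into $\bH_Z(S)$.

\section{Results}\label{sec:results}

\subsection{The right adjoint of \texorpdfstring{$i_*$}{i lower star}}

\begin{constr}\label{constr:shriek}
As $i_* : \Spc(Z) \to \Spc(S)$ preserves colimits, it has a right adjoint $i^!$, given on $Y \in \Sm_{/Z}$ by
\[
i^!(\sE)(Y) = \Map(i_*\h_Z(Y), \sE).
\]
For $X \in \Sm_{/S}$, let
\[
\rho_X : \h_S(X) \to i_*\h_Z(X_Z)
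\]
be the restriction map, which sends $T \to X$ to $T_Z \to X_Z$.
The counit $\varepsilon : i_*i^!(\sE) \to \sE$, evaluated on $X$, is precomposition with $\rho_X$.
\end{constr}

\begin{thm}\label{thm:key}
Let $\sE \in \bH_Z(S)$. Then:

\noindent{\em(i)}
The presheaf $i^!(\sE)$ belongs to $\bH(Z)$.

\noindent{\em(ii)}
The counit $\varepsilon : i_*i^!(\sE) \to \sE$ is invertible.
\end{thm}

The proof occupies Section~\ref{sec:proof}, which uses nothing from the rest of the present section.

\begin{warn}
The hypothesis on $\sE$ is needed already for (i), since $i^!(\sE)(\varnothing) = \sE(U)$.
\end{warn}

\subsection{The localization theorem}

For $\sF \in \bH(S)$, apply the counit $j_\sharp j^* \to \id$ to the unit $\eta : \sF \to i_*i^*(\sF)$.
Since $j^*i_*i^*(\sF) \simeq \pt_U$, the result is the square of Theorem~\ref{thm:intro}.

\begin{thm}[Localization]\label{thm:localization}
This square is cocartesian in $\bH(S)$.
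\end{thm}

\begin{proof}
Let $\sP$ be the pushout of $j_\sharp(\pt_U) \leftarrow j_\sharp j^*(\sF) \to \sF$, so that $\eta$ factors as
\[
\sF \xrightarrow{\ a\ } \sP \xrightarrow{\ b\ } i_*i^*(\sF).
\]
As $j^*$ preserves colimits and $j^*j_\sharp \simeq \id$, we have $j^*(\sP) \simeq \pt_U$.
Thus $b$ is a morphism in $\bH_Z(S)$.
By the Yoneda lemma it suffices to show that $\Map(-,\sE)$ inverts $a$ and $\eta$ for every $\sE \in \bH_Z(S)$.

It inverts $a$ because $\Map(j_\sharp(-),\sE) \simeq \Map(-,\pt_U)$ is contractible.
Precomposition with $\eta$ is the composite
\[
\Map(i_*i^*\sF, \sE) \simeq \Map(i^*\sF, i^!\sE) \simeq \Map(\sF, i_*i^!\sE) \xrightarrow{\ \varepsilon\ } \Map(\sF,\sE).
\]
Here the first isomorphism is the adjunction $(i_*,i^!)$ on presheaves.
The second is the adjunction $(i^*,i_*)$ on motivic spaces, which applies by Theorem~\ref{thm:key}(i).
The last map is invertible by Theorem~\ref{thm:key}(ii).
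\end{proof}

\subsection{Kashiwara's lemma and nilpotent invariance}

\begin{thm}\label{thm:kashiwara}
The functor $i_* : \bH(Z) \to \bH_Z(S)$ is an equivalence, with inverse $i^!$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:key}, $i^!$ restricts to a right adjoint with invertible counit.
By a triangle identity $i_*$ inverts the unit, so it suffices to show that $i_*$ is conservative.
Let $\varphi$ be a morphism in $\bH(Z)$ with $i_*(\varphi)$ invertible.

Call $Y \in \Sm_{/Z}$ \emph{small} if it is \'etale over $T_Z$ for some affine $T \in \Sm_{/S}$.
By Lemma~\ref{lem:lift}(i), $\varphi$ is invertible on small affines.
By (G3) every $Y$ has a Nisnevich covering by small affines: take $T = \A^n_{S'}$, with $S'$ running through an affine Nisnevich covering of $S$.
The iterated fibre products over $Y$ of the members of such a covering are small and separated, and they are affine if $Y$ is separated.
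Descent therefore shows that $\varphi$ is invertible first on all separated $Y$, and then on all $Y$.
\end{proof}

\begin{cor}\label{cor:nil}
If $U$ is empty, then $i_* : \bH(Z) \to \bH(S)$ is an equivalence.
In particular $\bH(S_\cl) \simeq \bH(S)$, where $S_\cl$ is the classical truncation of $S$, regarded as a spectral algebraic space.
\end{cor}

\begin{proof}
In this case $\bH_Z(S) = \bH(S)$.
\end{proof}

\begin{cor}
The functor $i_* : \bH(Z) \to \bH(S)$ preserves colimits indexed by weakly contractible $\infty$-categories.
\end{cor}

\begin{proof}
Since $j^*$ preserves colimits, $\bH_Z(S)$ is closed under such colimits in $\bH(S)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

In this section all limits and colimits of presheaves are formed in $\Spc(S)$.

\subsection{\texorpdfstring{$Z$}{Z}-equivalences}

\begin{defn}
A morphism in $\Spc(S)$ is a \emph{$Z$-equivalence} if $\Map(-,\sE)$ inverts it for every $\sE \in \bH_Z(S)$.
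\end{defn}

The class of $Z$-equivalences is closed under colimits, has the two-out-of-three property, and contains the Nisnevich covering sieves.

\begin{notat}
Let $\sO$ be the presheaf of $\sE_\infty$-rings $T \mapsto \Gamma(T,\sO_T)$ on $\Sm_{/S}$, and let $\sO'$ be the presheaf of $\sO$-algebras $T \mapsto \Gamma(T_Z,\sO_{T_Z})$.
Let $\sI$ be the fibre of $\sO \to \sO'$, a presheaf of $\sO$-module spectra.
By the universal property of free $\sE_\infty$-rings, the map $\rho_{\A^n_S} : \h_S(\A^n_S) \to i_*\h_Z(\A^n_Z)$ is
\begin{equation}\label{eq:linear}
\Omega^\infty(\sO^{\oplus n}) \to \Omega^\infty(\sO'^{\,\oplus n}).
\end{equation}
It is thus a homomorphism of group objects, with fibre $\Omega^\infty(\sI^{\oplus n})$.
\end{notat}

Each of the three conditions that define $\bH_Z(S)$ gives a supply of $Z$-equivalences.

\begin{lem}\label{lem:basic}
Let $T \in \Sm_{/S}$ and $\sA \in \Spc(S)$.
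The following are $Z$-equivalences:

\noindent{\em(i)}
any morphism $\sA \to \h_S(T)$, if $T_Z$ is empty;

\noindent{\em(ii)}
the morphism $\h_S(W) \to \h_S(T)$, if $W \to T$ is \'etale and $W_Z \to T_Z$ is invertible;

\noindent{\em(iii)}
the projection $\sA \times \Omega^\infty(\sM) \to \sA$, if $\sM$ is a presheaf of $\sO$-module spectra.
\end{lem}

\begin{proof}
Fix $\sE \in \bH_Z(S)$.

(i) Both presheaves are colimits of representables $\h_S(T')$ with $T'_Z$ empty, so their mapping spaces into $\sE$ are contractible.

(ii) By (G4) we have $\sE(T) \simeq \sE(W) \times_{\sE(W_U)} \sE(T_U)$, and $\sE(W_U)$ and $\sE(T_U)$ are contractible.

(iii) For any presheaf $\sC$, the map $\Map(\sC,\sE) \to \Map(\h_S(\A^1_S) \times \sC,\sE)$ is invertible, as one sees by writing $\sC$ as a colimit of representables.
Hence $\A^1$-homotopic morphisms induce homotopic maps on $\Map(-,\sE)$.
Since $\h_S(\A^1_S) = \Omega^\infty(\sO)$, the module structure gives a morphism
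\[
\h_S(\A^1_S) \times \Omega^\infty(\sM) \to \Omega^\infty(\sM),
\]
which is the identity at $1$ and the zero map at $0$.
So the zero section is an $\A^1$-homotopy inverse of the projection.
\end{proof}

Call a subpresheaf $\sB' \subseteq \sB$ \emph{dense} if every section of $\sB$ lies Nisnevich-locally in $\sB'$; in other words, if its base change along every $\h_S(T) \to \sB$ is a covering sieve.

\begin{lem}\label{lem:local}
Let $\varphi : \sA \to \sB$ be a morphism in $\Spc(S)$ and let $\sB' \subseteq \sB$ be dense.
If the base change of $\varphi$ along every section $\h_S(T) \to \sB'$ is a $Z$-equivalence, then so is $\varphi$.
\end{lem}

\begin{proof}
Colimits of presheaves are universal, so every morphism is the colimit of its base changes to the representables over its target.
Put $\sA' = \sA \times_{\sB} \sB'$.
It follows that $\sA' \to \sB'$ is a $Z$-equivalence, and that the dense inclusions $\sA' \subseteq \sA$ and $\sB' \subseteq \sB$ are $Z$-equivalences too.
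Now apply two-out-of-three.
\end{proof}

\subsection{The restriction map}

\begin{prop}\label{prop:rho}
If $X \in \Sm_{/S}$ admits an \'etale $S$-morphism to $\A^n_S$, then $\rho_X$ is a $Z$-equivalence.
\end{prop}

\begin{proof}
Fix such a morphism and write $\rho_X = \beta \circ \alpha$ as in the diagram
\[
\begin{tikzcd}
\h_S(X) \ar{r}{\alpha}\ar{rd}
 & \sQ \ar{r}{\beta}\ar{d}
 & i_*\h_Z(X_Z) \ar{d}\\
 & \h_S(\A^n_S) \ar{r}
 & i_*\h_Z(\A^n_Z),
\end{tikzcd}
\]
where the square is cartesian.
We apply Lemma~\ref{lem:local} to each factor.

\noindent\emph{Step 1: $\alpha$ is a $Z$-equivalence.}
A section $q : \h_S(T) \to \sQ$ consists of an $S$-morphism $g : T \to \A^n_S$ and a lift of $g_Z$ to $X_Z$.
Put $V = T \times_{\A^n_S} X$; it is \'etale over $T$, so it lies in $\Sm_{/S}$.
The lift amounts to a section $s : T_Z \to V_Z$ of $V_Z \to T_Z$, and $s$ is an open immersion by (G1).
The subset
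\[
|V_U| \cup s(|T_Z|) \subseteq |V|
\]
is open, because its complement is closed in $|V_Z|$, and it is a union of two quasi-compact sets.
Let $W \subseteq V$ be the corresponding open subspace.
Then $W \to T$ is \'etale, and $W_Z \to T_Z$ is invertible with inverse $s$.
By Lemma~\ref{lem:basic}(ii), it suffices to identify the base change of $\alpha$ along $q$ with $\h_S(W) \to \h_S(T)$.

Let $u : T' \to T$ be any morphism in $\Sm_{/S}$.
A lift of $q \circ u$ along $\alpha$ is a lift $v : T' \to V$ of $u$, together with an identification $v_Z \simeq s \circ u_Z$ over $T_Z$.
As $s$ is a section, such an identification is the same as a factorization of $v_Z$ through $s$.
That is,
\[
\h_S(X) \times_{\sQ} \h_S(T) \simeq \h_S(V) \times_{i_*\h_Z(V_Z)} i_*\h_Z(T_Z).
\]
By (G1), the right-hand side is the subpresheaf of $\h_S(V)$ consisting of those $v$ with $v(|T'_Z|) \subseteq s(|T_Z|)$.
Any $v$ sends $|T'_U|$ into $|V_U|$ and $|T'_Z|$ into $|V_Z|$, so this condition says exactly that $v(|T'|) \subseteq |W|$.
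The subpresheaf is therefore $\h_S(W)$.

\noindent\emph{Step 2: $\beta$ is a $Z$-equivalence.}
Let $\sB' \subseteq i_*\h_Z(X_Z)$ consist of the sections whose image in $i_*\h_Z(\A^n_Z)$ lifts along \eqref{eq:linear}.
If $T$ is affine, then $\pi_0\sO(T) \to \pi_0\sO'(T)$ is surjective, so $\sB'$ contains every section over $T$.
Hence $\sB'$ is dense by (G3).
Now $\beta$ is a base change of the homomorphism \eqref{eq:linear}.
Given a section $\h_S(T) \to \sB'$, translation by a chosen lift therefore identifies the base change of $\beta$ with the projection
\[
\h_S(T) \times \Omega^\infty(\sI^{\oplus n}) \to \h_S(T).
\]
This is a $Z$-equivalence by Lemma~\ref{lem:basic}(iii).
\end{proof}

\subsection{Covering sieves}

\begin{prop}\label{prop:sieve}
Let $Y \in \Sm_{/Z}$ and let $R \subseteq \h_Z(Y)$ be a Nisnevich covering sieve.
Then the monomorphism $i_*(R) \to i_*\h_Z(Y)$ is a $Z$-equivalence.
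\end{prop}

\begin{proof}
A section of $i_*\h_Z(Y)$ over $T$ is a $Z$-morphism $y : T_Z \to Y$.
Let $\sB'$ be the subpresheaf of those sections for which either $y$ belongs to $R$ or $T_Z$ is empty.
The base change of our monomorphism along such a section is invertible in the first case, and is a $Z$-equivalence by Lemma~\ref{lem:basic}(i) in the second.
By Lemma~\ref{lem:local} it remains to see that every section $y$ lies locally in $\sB'$.

By (G3) we may assume that $T$ is affine, and choose a Nisnevich covering of $T_Z$ by affines $V_a$ in the sieve $y^*(R)$.
By Lemma~\ref{lem:lift}, the lifts $\widetilde V_a$ together with $T_U$ cover $T$.
The restriction of $y$ to each of these lies in $\sB'$.
\end{proof}

\subsection{The proof}

Let $\sE \in \bH_Z(S)$.
By adjunction, $\Map(-,i^!\sE)$ inverts every morphism in $\Spc(Z)$ whose image under $i_*$ is a $Z$-equivalence.
So $i^!(\sE)$ is a Nisnevich sheaf by Proposition~\ref{prop:sieve}.
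For $Y \in \Sm_{/Z}$, the functor $i_*$ sends $\h_Z(\A^1_Y) \to \h_Z(Y)$ to the projection
\[
i_*\h_Z(Y) \times \Omega^\infty(\sO') \to i_*\h_Z(Y),
\]
so $i^!(\sE)$ is $\A^1$-invariant by Lemma~\ref{lem:basic}(iii).
This proves Theorem~\ref{thm:key}(i).

The counit $\varepsilon : i_*i^!(\sE) \to \sE$ is now a morphism of Nisnevich sheaves.
By Construction~\ref{constr:shriek} and Proposition~\ref{prop:rho}, it is invertible on every $X \in \Sm_{/S}$ that is \'etale over some $\A^n_S$.
By (G3), every object of $\Sm_{/S}$ has a Nisnevich covering by such spaces.
The iterated fibre products of the members of this covering are again of this kind, each being \'etale over one of the members.
By \v{C}ech descent, $\varepsilon$ is invertible.
This proves Theorem~\ref{thm:key}(ii). \qed

\end{document}
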